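\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Le}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
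\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title[Onsager's theorem for all times and rough noise]{Onsager's theorem for the stochastic 3D Euler equations for all times and with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler equations on $\T^3$ with an additive $GG^*$-Wiener process $B$. For every spatially homogeneous noise of trace class, and more generally whenever the pointwise variance of $B$ lies in $L^p$ for all $p<\infty$, we construct probabilistically strong solutions which belong to $C([0,\infty),C^\vartheta)$ for all $\vartheta<1/3$ at once and almost surely satisfy
\[
\|u(t)\|_{L^2}^2<\|u(s)\|_{L^2}^2+2\int_s^t\langle u,\mathrm dB\rangle+\Tr(GG^*)(t-s)\qquad\text{for all }0\le s<t<\infty .
\]
There are uncountably many such solutions for each datum in a dense set. L\"u, L\"u and Zhu had obtained this inequality up to a stopping time and for noise in $H^{7/2+}$. Our condition on the noise is sharp in the Lebesgue scale: for each finite $p$ there is a trace-class noise with values in $L^p$ for which no solution of this regularity exists, even locally in time.
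\end{abstract}

\subjclass[2020]{60H15; 35R60; 35Q31}
\keywords{Stochastic Euler equations, Onsager theorem, pathwise energy inequality, convex integration}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Onsager \cite{Ons49} predicted that the H\"older exponent $1/3$ separates the incompressible Euler flows which must conserve kinetic energy from those which can lose it. Conservation above this exponent was proved in \cite{CET94}. Below it, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS13} led to the non-conservative solutions of Isett \cite{Ise18} and to the strictly dissipative ones of \cite{BDLSV19}.

In models of turbulence, energy is commonly supplied by a Gaussian force which is white in time. On $\T^3=\R^3/\mathbb Z^3$ this gives
\begin{equation}\label{euler}
\mathrm du+\dv(u\otimes u)\dd t+\nabla p\dd t=\mathrm dB,\qquad \dv u=0,
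\end{equation}
where $B$ is a divergence-free, mean-zero $GG^*$-Wiener process. The mean rate of energy injection is finite exactly when $\Tr(GG^*)<\infty$, which we always assume. For smooth solutions, It\^o's formula shows that
\begin{equation}\label{defE}
\cE_u(t):=\|u(t)\|_{L^2}^2-2\int_0^t\langle u,\mathrm dB\rangle-t\Tr(GG^*)
\end{equation}
is constant. Anomalous dissipation means that $\cE_u$ decreases.

L\"u, L\"u and Zhu \cite{LLZ25} proved the first Onsager theorem for \eqref{euler}. Assuming $\Tr((\mathrm I-\Delta)^{s}GG^*)<\infty$ for some $s>7/2$, they construct for each $\vartheta<1/3$ solutions in $C_tC^\vartheta_x$ for which $\cE_u$ is a strictly decreasing deterministic function up to a stopping time. This time is large with high probability. The solutions can be continued past it, but the energy inequality is then lost.

Later results are also confined to a stopping time. Pappalettera and Triggiano \cite{PT25} obtain the local energy inequality for $\vartheta<1/7$ and sufficiently smooth noise. Liu and Zhong \cite{LiZ26} treat two dimensions. Chen and Zhong \cite{CZ26} lower the regularity of the noise to $C^{2/3}$ within a special class of noises, for $\vartheta<1/5$ and with dissipation in expectation.

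This leaves the following question. \emph{Does every trace-class noise admit a solution of regularity $1/3-$ which strictly dissipates energy at all times, almost surely?} We show that the answer is yes for all spatially homogeneous noises and for a large class of inhomogeneous ones, and that it is no in general.

\subsection{Main results}
Let $B$ be given on $(\Omega,\cF,\Pb)$, and let $L^2_\sigma$ be the space of divergence-free $L^2$ fields with mean zero.

\begin{definition}
Let $(\cF_t)$ be a normal filtration with respect to which $B$ is a Wiener process. A \emph{solution} of \eqref{euler} is an adapted divergence-free field $u$, continuous in $(t,x)$, such that almost surely
\[
\langle u(t)-u(0),f\rangle=\int_0^t\langle u,u\cdot\nabla f\rangle\dd r+\langle B(t),f\rangle
\]
for all $t$ and all smooth divergence-free $f$. It is \emph{probabilistically strong} if $(\cF_t)$ is the normal filtration generated by $B$.
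\end{definition}

We first record the rigid half of the theorem. It is a pathwise form, free of moment assumptions, of the corresponding result in \cite{LLZ25}.

\begin{theorem}\label{t:rigid}
Let $u$ be a solution. Almost surely, $\cE_u$ is constant on every interval $[s,t]$ such that $u\in L^3(s,t;C^\vartheta)$ for some $\vartheta>1/3$.
\end{theorem}

Let $P_N$ be a smooth Fourier cutoff to frequencies $\ls N$. For the flexible half we assume
\begin{equation}\label{H}\tag{H}
\sup_{N\ge1}\ \sup_{x\in\T^3}N^{-\iota}\,\E|P_NB(1,x)|^2<\infty\qquad\text{for every }\iota>0 .
\end{equation}
If the law of $B$ is translation invariant, the expectation in \eqref{H} is independent of $x$ and hence at most $\Tr(GG^*)$. So \emph{every homogeneous trace-class noise satisfies \eqref{H}}. In general, put $\varsigma(x)^2=\E|B(1,x)|^2$. By the inequalities of Minkowski and Young, the expectation is $\ls N^{6/p}\|\varsigma\|_{L^p}^2$. Thus \eqref{H} holds if $\varsigma\in L^p$ for all $p<\infty$, and in particular if $\Tr((\mathrm I-\Delta)^{3/2}GG^*)<\infty$.

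\begin{theorem}\label{t:main}
Assume \eqref{H}. Let $u_*\in L^2_\sigma$ be smooth, $0<\vartheta_0<1/3$ and $\iota>0$. There are a deterministic field $u^{in}$ with $\|u^{in}-u_*\|_{C^{\vartheta_0}}\le\iota$ and uncountably many probabilistically strong solutions of \eqref{euler} with $u(0)=u^{in}$, each of which almost surely has the following properties.
\begin{enumerate}[(i)]
\item For every $\vartheta\in(0,1/3)$, $u\in C([0,\infty),C^\vartheta(\T^3))\cap C^\vartheta_{\rm loc}([0,\infty),C(\T^3))$.
\item $\cE_u(t)=\|u(0)\|_{L^2}^2-\int_0^tD(r)\dd r$ for all $t\geq0$, where $D$ is locally integrable and has a positive essential infimum on every bounded interval. In particular, for all $0\le s<t<\infty$,
\[
\|u(t)\|_{L^2}^2<\|u(s)\|_{L^2}^2+2\int_s^t\langle u,\mathrm dB\rangle+\Tr(GG^*)(t-s).
\]
\end{enumerate}
\end{theorem}

The noise need not have any positive regularity, so $u$ can be smoother than $B$ by almost $1/3$ of a derivative. For a somewhat more regular noise, one can also prescribe the energy profile on a long initial interval, as in \cite{LLZ25}.

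\begin{theorem}\label{t:profile}
Assume \eqref{H} and $\Tr((\mathrm I-\Delta)^sGG^*)<\infty$ for some $s>1/3$. Let $T,\iota>0$ and $\bar e\in C^1([0,T])$ with $\bar e'<0$. There is a probabilistically strong solution with deterministic initial value, satisfying (i) and (ii) of Theorem~\ref{t:main}, such that
\[
\Pb\big(\cE_u(t)-\cE_u(0)=\bar e(t)-\bar e(0)\text{ for all }t\le T\big)\ge1-\iota .
\]
\end{theorem}

The last theorem shows that the trace-class condition alone is not enough.

\begin{theorem}\label{t:sharp}
Let $6\le p<\infty$ and $\vartheta_p=\frac{p-6}{3p-6}<\frac13$. There is a trace-class noise with $\varsigma\in L^p$ such that, for every $\vartheta>\vartheta_p$ and on any stochastic basis, \eqref{euler} has no solution in $C([0,\fs],C^\vartheta)$ up to a stopping time $\fs$ with $\Pb(\fs>0)>0$.
\end{theorem}

\begin{remark}
Hence \eqref{H} cannot be weakened to a single exponent $\iota>0$, nor can $\varsigma\in\bigcap_{p<\infty}L^p$ be weakened to a single $p$. We do not claim that \eqref{H} is necessary for each individual noise. However, Proposition~\ref{p:nec} shows that the same bound for frequencies of size $N$, averaged over balls of radius $N^{-2/3}$, is necessary. The endpoint $\vartheta=1/3$, the local energy inequality and stationarity are not addressed here.
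\end{remark}

\subsection{Ideas of the proofs}
The deterministic skeleton is Isett's gluing \cite{Ise18} combined with the Mikado flows of \cite{DS17}, in the form given in \cite{BDLSV19}. An approximate solution has a time scale $\tau$ and an energy gap $\delta$. Near the Onsager exponent, $\delta$ is slightly larger than $\tau$. We add three ingredients.

\emph{Transporting the noise.} We do not subtract $B$ from $u$. Each new band of frequencies of the noise is carried by the current velocity for a time $\tau$ and then absorbed into the stress. It only reaches size $\tau^{1/2}$, which is smaller than the amplitude $\delta^{1/2}$ of the perturbation. This is why no derivatives of $B$ are needed.

\emph{A feedback for the energy.} Changing the velocity changes the stochastic integral in \eqref{defE}, and for rough noise the change can exceed the gap. We let both the amplitude of the perturbation and the dissipation react to this martingale. Concentrating the perturbation slightly in space makes the martingale so small that the total loss of dissipation rate is summable.

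\emph{Continuing after the stopping time.} Each step still fails with small probability. We continue the \emph{approximate} solution from the time of failure, while its gap is still positive, and apply the next step to the continued object. During the continuation $\tau$ drops to an arbitrarily small value, so $\tau$ and $\delta$ must be random functions of time. By the Borel--Cantelli lemma, only finitely many steps fail on a bounded interval, and these do not affect the regularity of the limit.

\subsection{Further relevant literature}
Convex integration was first applied to \eqref{euler} in \cite{HZZ22}. Stationary solutions of small positive regularity are constructed in \cite{HZZ25,LZ24}. Probabilistically strong measure-valued solutions with an energy inequality are constructed in \cite{GL26}.

Without noise, the density of data with many admissible H\"older solutions on a finite interval is proved in \cite{DS17,DRS21}. From these papers we take the ideas of letting the estimates depend on time through the energy gap and of producing a subsolution by coarse-graining. Lemma~\ref{l:first} uses oscillation in time with a temporal corrector, as in \cite{CL22,GR24}. Its cutoffs also move in space so as to keep the energy steady; compare the cutoffs of \cite{BDLSV19} and the travelling waves of \cite{DLY25}.

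\subsection{Organization of the paper}
Section~\ref{s:pre} fixes notation. Section~\ref{s:main} states an iterative proposition and a continuation proposition and deduces Theorems~\ref{t:main} and \ref{t:profile}. The first proposition is proved in Sections~\ref{s:glue}--\ref{s:est} and the second in Section~\ref{s:ext}. Section~\ref{s:rigid} contains the proofs of Theorems~\ref{t:rigid} and \ref{t:sharp}. The appendices collect standard tools, the Mikado construction and two stochastic estimates.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}
We write $\|f\|_r$ for the $C^r(\T^3)$ norm at a fixed time, $f^{\otimes2}=f\otimes f$, and $\Lambda=(-\Delta)^{1/2}$. Statements about stresses and about derivatives of Lipschitz functions of time are meant for almost every time.

The Leray projection is $\Le$, and $\cB=(-\Delta)^{-1}\curl$, so that $\curl\cB f=f$ on $L^2_\sigma$. The operator $\cR$ is the inverse divergence of \cite{DLS13}. It is a homogeneous Fourier multiplier of order $-1$ with symmetric trace-free values, and $\dv\cR f=f-\int f$. The multiplier $P_N$ has symbol $\varphi(|\xi|/N)$, $\xi\in\mathbb Z^3$, where $0\le\varphi\le1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

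In Sections~\ref{s:main}--\ref{s:ext} we assume \eqref{H} and use the normal filtration of $B$. Write $B=\sum_kg_k\beta_k$ with $g_k\in L^2_\sigma$ and independent Brownian motions $\beta_k$, so that $\varsigma^2=\sum_k|g_k|^2$. The quadratic variation of $\int\langle f,\mathrm dB\rangle$ has density $|f|_G^2$, where
\begin{equation}\label{Gnorm}
|f|_G:=\Big(\sum_k\langle f,g_k\rangle^2\Big)^{1/2}\le\int_{\T^3}\varsigma|f|\dd x\ls\|f\|_{L^2}.
\end{equation}
By Minkowski's inequality and \eqref{H}, for any kernel $K$ and any $\iota>0$,
\begin{equation}\label{kernel}
\sup_x\sum_k|K*P_Ng_k(x)|^2\ls_\iota\|K\|_{L^1}^2N^\iota .
\end{equation}
If a continuous local martingale $M$ starts from $0$ at a stopping time $\fs$, and $c,x>0$ are $\cF_\fs$-measurable, then the exponential supermartingale gives
\begin{equation}\label{expo}
\Pb\big(M_t\ge x+\tfrac c2\langle M\rangle_t\text{ for some }t\ \big|\ \cF_\fs\big)\le e^{-cx}.
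\end{equation}
In particular, if $\langle M\rangle\le y$ with $y$ being $\cF_\fs$-measurable, then $\Pb(\sup|M|\ge x\,|\,\cF_\fs)\le2e^{-x^2/(2y)}$.

\subsection{Parameters and their restrictions}
For $0<\eps\le1/100$ set
\[
\theta=\eps^2,\qquad\gamma=\eps^4,\qquad\alpha=\gamma/2 .
\]
To positive numbers $\tau,\delta$ with $\tau^{1-\eps}\le\delta\le\tau^{-1}$ we attach
\begin{equation}\label{param}
\kappa=\tau^\gamma,\qquad\ell=\delta^{1/2}\tau,\qquad\tau_+=\tau^{1+\theta},\qquad\delta_+=\delta\,\tau^{(1-\eps)\theta},
\end{equation}
and $\kappa_+=\tau_+^\gamma$, $\ell_+=\delta_+^{1/2}\tau_+$. Then $\tau_+^{1-\eps}\le\delta_+\le\tau_+^{-1}$. Since $\tau^{\eps\theta}\le\kappa^{100}$ and $(\tau\delta)^{1/2}\le\delta\tau^{\eps/2}$, we have
\begin{equation}\label{rel1}
\delta_+\le\kappa^{100}\delta,\qquad\frac\delta\tau\le\kappa^{100}\frac{\delta_+}{\tau_+},\qquad\tau\le(\tau\delta)^{1/2}\le\kappa^{100}\delta_+ .
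\end{equation}
We shall also use
\begin{equation}\label{rel2}
\tau^{3/2}\le\ell\le\tau^{1/2},\qquad\tau^2\le\ell_+\le\ell,\qquad\ell^{-\alpha}\le\kappa^{-1},\qquad\kappa_+\ge\kappa^{11/10}.
\end{equation}
Unless otherwise stated, implicit constants depend only on $G$, $\eps$ and the number of derivatives. They are absorbed by powers of $\kappa$, by requiring $\tau\le\bar\tau(\eps)$ for a small threshold $\bar\tau(\eps)$ which also depends on $G$. We always take $\bar\tau(\eps)^{\gamma\theta}\le1/2$.

\section{Main iterative propositions and proof of Theorems~\ref{t:main} and \ref{t:profile}}\label{s:main}

\subsection{Subsolutions and the two propositions}
\begin{definition}
Let $\ft$ be a bounded stopping time. An \emph{$\eps$-subsolution} on $[0,\ft]$ is a progressively measurable tuple $X=(v,S,e,\tau,\delta)$ with the following properties. The field $v$ is continuous in time with values in $C^\infty\cap L^2_\sigma$. The field $S$ is symmetric and continuous in space. The real processes $e,\tau,\delta$ have Lipschitz paths, and $v(0),e(0),\tau(0),\delta(0)$ are deterministic. The processes $\tau,\delta$ are nonincreasing and bounded below by a positive deterministic constant. Finally, with the notation \eqref{defE} and \eqref{param},
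\begin{gather}
\tau^{1-\eps}\le\delta\le\tau^{-1},\qquad|\tau'|\le\tfrac1{10},\qquad|\delta'|\le\tfrac{\delta}{10\tau},\label{A1}\\
\mathrm dv+\Le\dv(v^{\otimes2}+S)\dd t=P_{2/\ell}\dd B,\label{A2}\\
\|\nabla v\|_0\le\kappa^6/\tau,\qquad\|S\|_0\le\kappa^6\delta,\qquad|e-\cE_v-\delta|\le\delta/2,\qquad|e'|\le\delta/\tau.\label{A3}
\end{gather}
We call $X$ \emph{extendable} if at time $\ft$
\begin{equation}\label{A4}
\|\nabla v\|_0\le\kappa^{10}/\tau,\qquad\|v\|_2\le\tau^{-3},\qquad|e-\cE_v-\delta|\le\delta/10 .
\end{equation}
\end{definition}

All these conditions remain true when $\eps$ is decreased.

\begin{proposition}[Iteration]\label{p:it}
Let $X$ be an $\eps$-subsolution on $[0,\ft]$, with $\ft\le T$ and $\tau(0)\le\bar\tau(\eps)$. There are a stopping time $\ft_+\le\ft$ with $\Pb(\ft_+<\ft)\le(T+1)\tau(0)$ and an extendable $\eps$-subsolution $(v_+,S_+,e_+,\tau_+,\delta_+)$ on $[0,\ft_+]$, with $\tau_+,\delta_+$ given by \eqref{param}, such that
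\begin{equation}\label{incr}
\|v_+-v\|_0+\ell^{-1}\|v_+-v\|_{H^{-1}}\le\kappa^{-2}\delta^{1/2},\qquad e_+'\le e'+2\kappa .
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item Put $M=2\int_0^\cdot\langle v_+-v,\mathrm dB\rangle$. If $\delta$ is constant and $|M|\le\delta$ on $[0,t]$, then $e_+'=e'$ on $[0,t]$.
\item The construction has two versions, with velocities $v_+$ and $\tilde v_+$. They have the same initial velocity and the same $e_+(0)$, determined by $\eps,v(0),e(0),\tau(0),\delta(0)$. There is a random time $t_*\le1$ such that $\|v_+(t_*)-\tilde v_+(t_*)\|_{L^2}\ge\frac12\delta(t_*)^{1/2}$ whenever both are defined at $t_*$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Continuation]\label{p:ext}
Let $X$ be an extendable $\eps$-subsolution on $[0,\ft]$, with $\ft\le T$ and $\tau(0)\le\bar\tau(\eps)$. There is a constant $d>0$ such that, for every sufficiently small constant $\tau_*>0$, $X$ extends to an $\eps$-subsolution on $[0,\ft']$, where
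\[
\ft\le\ft'\le T,\qquad\Pb(\ft'<T)\le2\tau(0).
\]
At almost every time in $(\ft,\ft')$, either $e'=-1$, or $e'=-d$ and $\tau=\tau_*$.
\end{proposition}

\subsection{Proof of Theorem~\ref{t:main}}

\emph{Step 1: the parameters.} Fix $\eps_0\le1/100$ and $r_0\le\bar\tau(\eps_0)$ with $\varkappa:=r_0^{\gamma_0}\le1/40$. Here and below $\theta_q=\eps_q^2$ and $\gamma_q=\eps_q^4$. We choose $\eps_q$ so that, with $r_{q+1}=r_q^{1+\theta_q}$,
\begin{equation}\label{seq}
r_q\le\bar\tau(\eps_q),\qquad r_q^{\gamma_q}\le2^{-q}\varkappa .
\end{equation}
Take $\eps_{q+1}=\eps_q/2$ if this is compatible with \eqref{seq} at level $q+1$, and $\eps_{q+1}=\eps_q$ otherwise. The second choice is always compatible, because $r_q^{\gamma_q\theta_q}\le1/2$. As long as $\eps_q$ is constant, $r_q$ decays doubly exponentially. Therefore $\eps_q\to0$.

For $0<r\le r_q$ put
\[
\Sigma_q(r)=2\sum_{j\ge q}r^{\gamma_j(1+\theta_q)\cdots(1+\theta_{j-1})}.
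\]
Then $\Sigma_q\le2^{2-q}\varkappa$, $\Sigma_q(0+)=0$ by dominated convergence, and $\Sigma_q(r)=2r^{\gamma_q}+\Sigma_{q+1}(r^{1+\theta_q})$.

\emph{Step 2: the iteration.} Fix $T>0$. We construct $\eps_q$-subsolutions $X_q$ on $[0,\ft_q]$, with $\ft_q\le T+q$ and $\tau_q(0)=r_q$, such that
\begin{equation}\label{Dq}
D_q:=-e_q'-\Sigma_q(\tau_q)\ge c_q\quad\text{for some constant }c_q>0 .
\end{equation}
Suppose for now that $X_0$ is given. Proposition~\ref{p:it} turns $X_q$ into an extendable subsolution on an interval $[0,\ft_q^+]$. We regard it as an $\eps_{q+1}$-subsolution and extend it by Proposition~\ref{p:ext}, with horizon $T+q+1$ and with $\tau_*$ so small that $\Sigma_{q+1}(\tau_*)\le d/2$. This defines $X_{q+1}$. On $[0,\ft_q^+]$ we have $D_{q+1}\ge D_q$ by \eqref{incr}, and afterwards $D_{q+1}\ge\frac12\min(1,d)$. Thus \eqref{Dq} propagates.

Let $\Omega_q=\{\ft_q^+=T+q\}$. The two propositions and \eqref{seq} give
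\begin{equation}\label{BC}
\sum_{q\ge0}\Pb(\Omega_q^c)\le\Pb(\ft_0<T)+\sum_{q\ge0}(T+q+3)r_q\le\Pb(\ft_0<T)+(2T+8)\varkappa .
\end{equation}

\emph{Step 3: convergence.} By \eqref{BC}, almost every sample lies in $\Omega_q$ for all large $q$. Fix such a sample and a bounded interval $[0,T']$. For $q$ at least some $q_0$, the passage from $X_q$ to $X_{q+1}$ on $[0,T']$ is that of Proposition~\ref{p:it}. In particular
\[
\log\delta_{q+1}-\log\delta_q=(1-\eps_q)(\log\tau_{q+1}-\log\tau_q).
\]
Since $\eps_q\to0$ and $\tau_q\le2^{-q}$, it follows that $\delta_q=\tau_q^{1+o(1)}$ uniformly on $[0,T']$. Interpolating between \eqref{incr} and \eqref{A3}, we get with an absolute constant
\begin{equation}\label{interp}
\|v_{q+1}-v_q\|_\vartheta\le C\big(\kappa_q^{-2}\delta_q^{1/2}\big)^{1-\vartheta}\tau_{q+1}^{-\vartheta}=C\tau_q^{(1-3\vartheta)/2+o(1)} .
\end{equation}
So $v_q\mathbf 1_{[0,\ft_q]}$ converges in $C([0,T'],C^\vartheta)$ for every $\vartheta<1/3$. The limit $u$ is adapted. It solves \eqref{euler}, because $S_q\to0$ and $\ell_q\to0$ uniformly; one tests \eqref{A2} with trigonometric polynomials and uses density.

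By the equation and Lemma~\ref{l:gauss}, for $s,t\le T'$ and with a random constant,
\[
\|u(t)-u(s)\|_0\ls N^{-\vartheta}+|t-s|N^{1-\vartheta}+N^{1/15}|t-s|^{2/5}.
\]
Taking $N\simeq|t-s|^{-1}$ proves (i).

The stochastic integrals $\int\langle v_q,\mathrm dB\rangle$ converge locally uniformly in probability. Since $|e_q-\cE_{v_q}|\le2\delta_q$, a subsequence of $e_q$ converges to $\cE_u$ locally uniformly, almost surely. On $[0,T']$ the sequence $(D_q)_{q\ge q_0}$ is nondecreasing and bounded below by $c_{q_0}$, while $\Sigma_q\to0$ uniformly. Monotone convergence gives (ii) with $D=\lim D_q$.

\emph{Step 4: the initial value.} Take $T=1$ and $4\eps_0\le1-3\vartheta_0$. For small $r_0$, the values
\[
v(0)=u_*,\qquad\tau(0)=r_0,\qquad\delta(0)=r_0^{1-\eps_0},\qquad e(0)=\|u_*\|_{L^2}^2+\delta(0)
\]
form an extendable subsolution with $\ft=0$. Extending it as in Step 2 gives $X_0$, with $\Pb(\ft_0<1)\le2r_0$.

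The initial values of all $X_q$ are deterministic, and $\delta_q(0)\le r_q^{1-\eps_0}$. The first inequality in \eqref{interp} holds at $t=0$ for every $q$, so
\[
\|v_{q+1}(0)-v_q(0)\|_{\vartheta_0}\le Cr_q^{(1-3\vartheta_0)/2-\eps_0}\le C2^{-q}\varkappa .
\]
Hence $u^{in}:=u(0)$ is within $\iota$ of $u_*$ when $r_0$ is small.

\emph{Step 5: non-uniqueness.} At each level we may use either version in Proposition~\ref{p:it}(b). We let all other choices depend only on the versions used so far. Each sequence of versions gives a solution with the same $u^{in}$.

Suppose two sequences first differ at level $q$. By \eqref{BC}, with probability at least $1-24\varkappa>0$ all the events $\Omega_j$ occur for both. On this event, \eqref{rel1} and \eqref{rel2} give $\kappa_{j+1}^{-2}\delta_{j+1}^{1/2}\le\kappa_j\delta_j^{1/2}\le2^{-j}\varkappa\,\delta_q^{1/2}$ on $[0,1]$ for $j\ge q$. By \eqref{incr}, the $L^2$ distance between the two solutions at time $t_*$ is at least $(\frac12-4\varkappa)\delta_q(t_*)^{1/2}>0$. \qed

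\subsection{Proof of Theorem~\ref{t:profile}}
We may assume $s\le1$. Choose $\eps_0$ with $5\gamma_0\le3s-1$, and set
\[
\tau_0\equiv r_0,\qquad\delta_0\equiv10(\bar e(0)-\bar e(T)),\qquad e_0=\bar e-\bar e(0)+\delta_0 .
\]
Apply Lemma~\ref{l:long} below from time $0$, with initial value $0$, $\tau_*=r_0$, $N=2/\ell_0$ and tolerance $\min(\iota/2,\delta_0/10)$. For small $r_0$ this gives a subsolution $X_0$ which satisfies \eqref{Dq} and $\Pb(\ft_0<T)\le\iota/2$. Steps 1--3 then produce a solution with properties (i) and (ii).

Let $M_q$ be the martingale in Proposition~\ref{p:it}(a) at level $q$. By \eqref{incr}, interpolation and $\delta_q\ge\tau_q$, on $[0,\ft_q^+]$ we have
\[
|v_{q+1}-v_q|_G^2\le C\|v_{q+1}-v_q\|_{H^{-s}}^2\le C\kappa_q^{-4}\delta_q\ell_q^{2s}\le C\delta_q^2\tau_q^{3s-1-4\gamma_q}\le C2^{-q}\varkappa\,\delta_q(0)^2,
\]
where $C$ depends only on $G$ and $s$. By Doob's inequality, outside an event of probability $CT\varkappa$ we have $|M_q|\le\delta_q(0)$ on $[0,T\wedge\ft_q^+]$ for all $q$. If in addition all $\Omega_q$ occur, then every $\delta_q$ is constant on $[0,T]$, and hence $e_q'=\bar e'$ there for all $q$. The claim follows from \eqref{BC} when $r_0$ is small. \qed

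\section{Proof of Proposition~\ref{p:it}---Step 1: Mollification and gluing}\label{s:glue}

\subsection{The random partition}
Keep $\tau$ and $\delta$ constant after $\ft$, and define stopping times by $t_0=0$, $t_{i+1}=t_i+\tau(t_i)$. Note that $t_{i+1}$ is $\cF_{t_i}$-measurable. In Sections~\ref{s:glue}--\ref{s:est}, an index $i$ on a parameter denotes its value at $t_i$.

By \eqref{A1}, $\tau\ge\frac9{10}\tau_i$ and $\delta\ge\frac89\delta_i$ on $[t_i,t_{i+1}]$. So on $J_i=[t_i,t_{i+2}]\cap[0,\ft]$ every parameter in \eqref{param} is comparable to its value at $t_i$, and we drop the index in estimates. The pair $(\tau_+,\delta_+)$ satisfies \eqref{A1}, since $|\tau_+'|\le\tau^\theta$ and $|\delta_+'|\le\delta_+/\tau$.

Let $\mathsf s(t)$ be piecewise affine with $\mathsf s(t_i)=5i$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\Theta_j(t)=\Theta(\mathsf s(t)-j)$, define
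\[
\chi_i=\Theta_{5i+2}-\Theta_{5i+7},\qquad\tilde\chi_i=\Theta_{5i}-\Theta_{5i+5},\qquad\zeta_i=\Theta_{5i+1}-\Theta_{5i+3},
\]
except that $\chi_0=1-\Theta_7$ and $\tilde\chi_0=1-\Theta_5$. These cutoffs are adapted and supported in $[t_i,t_{i+2}]$, and $\sum\chi_i=\sum\tilde\chi_i=1$. The transition from $\chi_{i-1}$ to $\chi_i$ takes place on $I_i=\{5i+2\le\mathsf s\le5i+3\}$, where $\zeta_i=\tilde\chi_i=1$.

\subsection{Mollification}
Let $v_\ell=P_{1/\ell}v$. Since $P_{1/\ell}P_{2/\ell}=P_{1/\ell}$,
\[
\mathrm dv_\ell+\Le\dv(v_\ell^{\otimes2}+S_\ell)\dd t=P_{1/\ell}\dd B,\qquad S_\ell=P_{1/\ell}(S+v^{\otimes2})-v_\ell^{\otimes2}-\cR(\partial_tP_{1/\ell})v .
\]
The operator $\partial_tP_{1/\ell}$ is $\ell'/\ell=O(1/\tau)$ times a smooth cutoff to $|\xi|\simeq1/\ell$. So the last term is $O(\tau^{-1}\ell^2\|\nabla v\|_0)=O(\kappa^6\delta)$. From \eqref{A3}, \eqref{cet}, Bernstein's inequality and $\ell^{-\alpha}\le\kappa^{-1}$ we obtain, for $n\ge0$,
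\begin{equation}\label{moll}
\|\nabla v_\ell\|_{n+\alpha}\ls\kappa^5\tau^{-1}\ell^{-n},\qquad\|S_\ell\|_{n+\alpha}\ls\kappa^5\delta\ell^{-n}.
\end{equation}

\subsection{Exact solutions}
On $J_i$ we look for a divergence-free solution of
\begin{equation}\label{yeq}
\partial_ty_i+\Le\big((v_\ell+y_i)\cdot\nabla y_i+y_i\cdot\nabla v_\ell\big)=\Le\dv S_\ell,\qquad y_i(t_i)=0 .
\end{equation}
Then $v_\ell+y_i$ solves the Euler equations with noise $P_{1/\ell}\dd B$ and no stress. Equation \eqref{yeq} contains no stochastic integral, so it can be treated path by path, following \cite[Section 3]{BDLSV19}.

\begin{lemma}\label{l:y}
Equation \eqref{yeq} has a unique spatially smooth solution on $J_i$, and it is adapted. With $\psi_i=\cB y_i$ and $D_t=\partial_t+(v_\ell+y_i)\cdot\nabla$, for $n\ge0$,
\begin{equation}\label{yest}
\|y_i\|_{n+\alpha}+\tau\|D_ty_i\|_{n+\alpha}\ls\kappa^5\delta^{1/2}\ell^{-n},\qquad
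\|\psi_i\|_{n+\alpha}+\tau\|D_t\psi_i\|_{n+\alpha}\ls\kappa^5\tau\delta\ell^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Local existence, uniqueness and continuous dependence on the coefficients follow from the usual energy method \cite[Chapter 3]{MB02}. They imply adaptedness, and it remains to prove a priori bounds. Drop the index and put $V=v_\ell+y$. Since $\dv(V\cdot\nabla y)=\dv(y\cdot\nabla V)$,
\begin{equation}\label{Dy}
D_ty=\nabla\Delta^{-1}\dv(y\cdot\nabla V)-\Le(y\cdot\nabla v_\ell)+\Le\dv S_\ell .
\end{equation}
Work on an interval where $\|y\|_{1+\alpha}\le1/\tau$. Differentiate \eqref{Dy} $n$ times, using $\dv(y\cdot\nabla y)=\Tr(\nabla y\nabla y)$ when $n\ge1$. The transport estimate \eqref{transp}, the Schauder estimates, \eqref{moll} and interpolation give
\[
\|y(t)\|_{n+\alpha}\ls\int_{t_i}^t\Big(\tau^{-1}\|y\|_{n+\alpha}+\tau^{-1}\ell^{-n}\|y\|_\alpha+\kappa^5\delta\ell^{-n-1}\Big)\dd r .
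\]
Gr\"onwall's inequality, used first for $n=0$, yields $\|y\|_{n+\alpha}\ls\kappa^5\delta^{1/2}\ell^{-n}$. For $n=1$ this is $O(\kappa^5/\tau)$, which improves the assumed bound. Hence the solution exists on all of $J_i$. The bound on $D_ty$ follows from \eqref{Dy}.

Next apply $\cB$ to \eqref{yeq}. Using $y=\curl\psi$, $\dv\psi=0$ and \eqref{ident}, we get
\[
D_t\psi=\nabla\Delta^{-1}\dv(\psi\cdot\nabla V)+\cB\partial_j(\nabla V_j\times\psi)-\cB(\curl\psi\cdot\nabla v_\ell)+\cB\dv S_\ell .
\]
By \eqref{ident}, the right side consists of operators of order zero applied to $\psi\otimes\nabla V$, $\psi\otimes\nabla v_\ell$ and $S_\ell$. Gr\"onwall's inequality gives $\|\psi\|_\alpha\ls\kappa^5\tau\delta$. For $n\ge1$ we use $\|\psi\|_{n+\alpha}\ls\|y\|_{n-1+\alpha}$ and $\delta^{1/2}\ell=\tau\delta$. The equation then bounds $D_t\psi$.
\end{proof}

\subsection{Gluing procedure}
Set $\bar v=v_\ell+\sum_i\chi_iy_i$ and $\bar D_t=\partial_t+\bar v\cdot\nabla$. On $I_i$, $i\ge1$, let $\bar S$ be the trace-free part of
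\[
\chi_i(1-\chi_i)(y_i-y_{i-1})^{\otimes2}-\chi_i'\,\cR\curl(\psi_i-\psi_{i-1}),
\]
and let $\bar S=0$ at all other times. A direct computation gives
\begin{equation}\label{glued}
\mathrm d\bar v+\Le\dv(\bar v^{\otimes2}+\bar S)\dd t=P_{1/\ell}\dd B .
\end{equation}
Because $\delta^{1/2}/\ell=1/\tau$, the bounds \eqref{yest} also hold with $\bar D_t$ in place of $D_t$. Using \eqref{comm} to commute $\bar D_t$ with $\cR\curl$, we find
\begin{equation}\label{gluedest}
\|\bar v\|_{n+1+\alpha}\ls\kappa^5\tau^{-1}\ell^{-n},\qquad\|\bar S\|_n+\tau\|\bar D_t\bar S\|_n\ls\kappa^5\delta\ell^{-n}.
\end{equation}
The first bound includes $\|\bar v\|_0$, since $\bar v$ has mean zero. Furthermore,
\begin{equation}\label{close}
\|\bar v-v\|_0+\ell^{-1}\|\bar v-v\|_{H^{-1}}\ls\kappa^5\delta^{1/2},\qquad\big|\|\bar v\|_{L^2}^2-\|v\|_{L^2}^2\big|\ls\kappa^{10}\delta .
\end{equation}
For the last bound, use $0\le\|v\|_{L^2}^2-\|v_\ell\|_{L^2}^2\le\ell^2\|\nabla v\|_{L^2}^2$ and $\langle v_\ell,y_i\rangle=\langle\curl v_\ell,\psi_i\rangle$.

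\section{Proof of Proposition~\ref{p:it}---Step 2: Construction of the perturbation}\label{s:pert}

The new velocity is $v_+=\bar v+z+w$. The field $z$ carries the new frequencies of the noise, and $w$ cancels $\bar S$ and fills the energy gap.

\subsection{The noise corrector}
Put $Q=P_{2/\ell_+}-P_{1/\ell}$. On $J_i$ let $b_i$ solve the linear equation
\[
\mathrm db_i+\bar v\cdot\nabla b_i\dd t=\cB Q\dd B,\qquad b_i(t_i)=0 .
\]
The forcing has finitely many Fourier modes, so $b_i$ is smooth in space.

\begin{lemma}\label{l:b}
Conditionally on $\cF_{t_i}$, with probability at least $1-\tau_i^3$ we have on $J_i$
\begin{equation}\label{best}
\|b_i\|_0<\kappa_i^{-1}\tau_i^{1/2}\ell_i,\qquad\|\nabla b_i\|_n<\kappa_i^{-1}\tau_i^{1/2}\ell_{+,i}^{-n}\quad(n=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
A dyadic decomposition shows that the kernel of $\nabla^n\cB Q$ has $L^1$ norm $\ls\ell$ for $n=0$, and $\ls\ell_+^{1-n}|\log\ell_+|$ for $n\ge1$. Also $Q=QP_{4/\ell_+}$. Consider
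\[
f=\big(\ell_i^{-1}b_i,\ \nabla b_i,\ \ell_{+,i}\nabla^2b_i,\ \ell_{+,i}^2\nabla^3b_i,\ \ell_{+,i}^3\nabla^4b_i\big).
\]
By \eqref{gluedest} and $\ell_+\le\ell$, it satisfies an equation as in Lemma~\ref{l:ito} with $|F|\ls|f|/\tau$. By \eqref{kernel} with $\iota$ small, we may take $H\ls\kappa^{-1/10}\tau^{1/2}$ there. Fix an even $p\ge100/\gamma$. Markov's inequality gives $\sup_{J_i}\|f\|_{L^p}\le\kappa_i^{-1/2}\tau_i^{1/2}$ outside an event of conditional probability $\ls\kappa_i^{2p/5}\le\tau_i^{40}$. Now apply \eqref{sob} with $h=\ell_{+,i}$, noting that $h^{-3/p}\le\kappa_i^{-1/10}$.
\end{proof}

Let $b=\sum\chi_ib_i$ and $z=\curl b$. By \eqref{ident},
\[
\mathrm dz+\big(\bar v\cdot\nabla z+\partial_j(\nabla\bar v_j\times b)\big)\dd t=Q\dd B+\curl\sum_i\chi_i'b_i\dd t,\qquad z\cdot\nabla\bar v_m=\dv(b\times\nabla\bar v_m).
\]
Therefore
\begin{equation}\label{zeq}
\mathrm dz+\dv(\bar v\otimes z+z\otimes\bar v+S^z)\dd t=Q\dd B,
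\end{equation}
where $S^z$ is $\cR\dv$ applied to a matrix which is linear in $\nabla\bar v\otimes b$ and $\sum\chi_i'b_i$. As long as \eqref{best} holds, $\|b_i\|_\alpha\ls\kappa^{-2}\tau^{1/2}\ell$, and so
\begin{equation}\label{zest}
\|z\|_n\ls\kappa^{-1}\tau^{1/2}\ell_+^{-n}\quad(n\le2),\qquad\|S^z\|_0+|\langle\bar v,z\rangle|\ls\kappa^{-2}(\tau\delta)^{1/2}.
\end{equation}
Here we used $\langle\bar v,z\rangle=\langle\curl\bar v,b\rangle$.

\subsection{Cutoffs and amplitudes}
Choose two distinct points $x_0,x_1$ at which the Hardy--Littlewood maximal function of $\varsigma$ is finite, and set $x_i=x_{i\bmod2}$. Then
\begin{equation}\label{max}
\int_{|x-x_i|\le r}\varsigma\dd x\ls r^3\qquad\text{for all }r>0.
\end{equation}
Let $\Psi\ge0$ be smooth and supported in the unit ball, with $\|\Psi\|_{L^2}=1$. Define
\[
\eta_i(t,x)=\kappa_i^2\zeta_i(t)+\tilde\chi_i(t)\,\kappa_i^{-3/2}\,\Psi\Big(\frac{x-x_i}{\kappa_i}\Big).
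\]
At each time, either only one $\eta_i$ is nonzero, or two consecutive ones are, and these are supported in disjoint balls. Also $\frac12\le\sum_j\|\eta_j\|_{L^2}^2\le4$. The first term of $\eta_i$ is large enough to cancel $\bar S$, and the second carries most of the energy.

Given an adapted Lipschitz process $\rho$ with $\delta/4\le\rho\le8\delta$, to be specified below, set
\[
a_i=\Big(\frac{\rho}{3\sum_j\|\eta_j\|_{L^2}^2}\Big)^{1/2}\eta_i,\qquad A_i=\Id+\mathbf 1_{I_i}\frac{\bar S}{a_i^2},\qquad\lambda_i=\Big\lceil\frac{\delta_i}{\kappa_i^{12}\delta_{+,i}\ell_i}\Big\rceil .
\]
On $I_i$ we have $a_i^2\gtrsim\kappa^4\delta$, so $|A_i-\Id|\ls\kappa$. The stress $\bar S$ vanishes at the ends of $I_i$, so $A_i$ is Lipschitz in time. Moreover
\begin{equation}\label{cancel}
\sum_ia_i^2A_i=\Big(\sum_ia_i^2\Big)\Id+\bar S,\qquad\sum_i\int a_i^2\Tr A_i\dd x=\rho .
\end{equation}
Let $w_i=\curl\Xi_i$ be the field of Lemma~\ref{l:mikado} on $J_i$ associated with $\bar v,a_i,A_i,\lambda_i$, and put $w=\sum_iw_i$. In the second version of the construction we replace $a_1$ by $-a_1$, and hence $w_1$ by $-w_1$.

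\subsection{The energy feedback}
Define
\begin{gather*}
\Gamma=e+2\int_0^t\langle P_{1/\ell}\bar v,\mathrm dB\rangle+t\Tr(GG^*)-\|\bar v\|_{L^2}^2,\\
M=2\int_0^t\langle v_+-v,\mathrm dB\rangle,\qquad\tilde M=2\int_0^t\langle v_+-P_{1/\ell}\bar v,\mathrm dB\rangle,\qquad Y=e_+-e+M .
\end{gather*}
It\^o's formula for \eqref{glued} shows that $\Gamma$ is Lipschitz, with
\begin{equation}\label{Gamma}
|\Gamma'|=\Big|e'+\Tr(GG^*)-\sum_k\|P_{1/\ell}g_k\|_{L^2}^2-2\int\bar S:\nabla\bar v\dd x\Big|\ls\delta/\tau .
\end{equation}
The process $Y$ is a reserve of energy which absorbs the fluctuations of $M$. We refill it slowly when it is low and dissipate any excess quickly. Namely, $e_+(0)=e(0)+2\delta(0)$ and
\begin{equation}\label{feedback}
e_+'=e'+\kappa_i\mathbf 1_{\{Y(t_i)<\delta_i\}}-\tau_i^{-1}\max\{Y(t_i)-3\delta_i,0\}\qquad\text{on }(t_i,t_{i+1}).
\end{equation}
Let $L$ be piecewise affine with $L(0)=0$ and $L(t_{i+1})=\tilde M(t_i)$. We take $\rho$ to be the point of $[\delta/4,8\delta]$ nearest to
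\begin{equation}\label{rho}
\rho^\circ=\Gamma+e_+-e+L-\delta_+ .
\end{equation}
These definitions are not circular. Once everything is known on $[0,t_i]$, the processes $e_+-e$ and $L$ on $[t_i,t_{i+1}]$ are determined and $\cF_{t_i}$-measurable. They determine $\rho$, then $w$ and $v_+$, and finally $M$ and $\tilde M$ on this interval. All of them are adapted.

Let $\ft_+$ be the minimum of $\ft$ and the first time $t$ at which one of the following happens:
\begin{enumerate}[(S1)]
\item one of the inequalities \eqref{best} fails, for some $i$ with $t\in J_i$;
\item $|M(t)-M(t_i)|+|\tilde M(t)-\tilde M(t_i)|=\kappa_i^{-1}(\tau_i\delta_i)^{1/2}$, where $t\in[t_i,t_{i+1}]$;
\item $Y(t)=0$.
\end{enumerate}

\section{Proof of Proposition~\ref{p:it}---Step 3: Inductive estimates}\label{s:est}

All estimates in this section are on $[0,\ft_+]$.

\subsection{Estimates on the amplitudes}
By (S2) and \eqref{rel1}, $|M-M(t_i)|\le\delta_i/10$ on $[t_i,t_{i+1}]$. Also $\kappa_i\tau_i\le\delta_i/10$. Thus \eqref{feedback} gives $Y(t_{i+1})\le\frac{16}5\delta_i\le4\delta_{i+1}$. Since $Y(0)=2\delta_0$, it follows that
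\begin{equation}\label{Y}
0\le Y\le5\delta,\qquad|e_+'|\le3\delta/\tau\le\delta_+/\tau_+,\qquad e_+'\le e'+2\kappa .
\end{equation}
From (S2) we also get
\begin{equation}\label{L}
|L-\tilde M|+\tau|L'|\ls\kappa^{-1}(\tau\delta)^{1/2}\le\kappa^{99}\delta_+ .
\end{equation}
The definitions yield the identity
\[
\rho^\circ=(e-\cE_v)+Y+\big(\|v\|_{L^2}^2-\|\bar v\|_{L^2}^2\big)+(L-\tilde M)-\delta_+ .
\]
The sum of the first two terms lies in $[\delta/2,13\delta/2]$, and the other terms are $O(\kappa^{10}\delta)$. Hence $\rho=\rho^\circ$. By \eqref{Gamma}, \eqref{Y} and \eqref{L}, $|\rho'|\ls\delta/\tau$.

Put $\mathsf a=\kappa_i^{-3/2}\delta_i^{1/2}$. Each spatial derivative of $a_i$ costs $\kappa^{-1}$, and $\|\bar v\|_n\ls\kappa^5\tau^{-1}\ell^{-n}$. So
\[
\|a_i\|_n+\tau\|\bar D_ta_i\|_n\ls\mathsf a\,\ell^{-n}.
\]
On $I_i$ the function $\eta_i$ is independent of time, $\eta_i\ge\kappa_i^2$, and $|\nabla^n\eta_i|\ls\kappa^{-5n}\eta_i$. Since $\ell\le\kappa^5$, this gives $\|a_i^{-2}\|_n+\tau\|\bar D_ta_i^{-2}\|_n\ls\kappa^{-4}\delta^{-1}\ell^{-n}$ there. With \eqref{gluedest},
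\[
\|A_i-\Id\|_n+\tau\|\bar D_tA_i\|_n\ls\kappa\,\ell^{-n}.
\]
Finally $\lambda_i\le\tau_i^{-2}$, so $\lambda_i^\alpha\le\kappa_i^{-1}\le\lambda_i\ell_i$. The hypotheses of Lemma~\ref{l:mikado} therefore hold. We have
\[
\lambda_i^{\alpha-1}\Big(\frac{\mathsf a}\tau+\frac{\mathsf a^2}\ell\Big)\ls\frac{\kappa^{-4}\delta}{\lambda_i\ell}\ls\kappa^8\delta_+,\qquad\mathsf a\lambda_i\ls\frac{\kappa^{-14}\delta}{\delta_+\tau}\le\frac{\kappa^{86}}{\tau_+}.
\]
Let $E$ be the sum of the errors given by that lemma. As the $w_i$ have disjoint supports and $\langle\bar v,w_i\rangle=\langle\curl\bar v,\Xi_i\rangle$, we conclude that
\begin{gather}
\|w\|_0\ls\kappa^{-3/2}\delta^{1/2},\qquad\|w\|_{H^{-1}}\ls\ell\delta^{1/2},\qquad\|w\|_1+\tau^2\|w\|_2\ls\kappa^{86}/\tau_+,\label{west}\\
\|E\|_0+\big|\|w\|_{L^2}^2-\rho\big|+|\langle\bar v,w\rangle|\ls\kappa^8\delta_+ .\label{Eest}
\end{gather}

\subsection{Estimates on the velocity, the stress and the energy}
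Add \eqref{glued}, \eqref{zeq} and the equations \eqref{mikeq} for the $w_i$, and use \eqref{cancel}. This shows that $v_+$ satisfies \eqref{A2} with $\ell_+$ and
\[
S_+=E+S^z-w\otimes z-z\otimes w-z\otimes z .
\]
By \eqref{zest}, \eqref{west}, \eqref{Eest} and \eqref{rel1},
\[
\|S_+\|_0\ls\kappa^8\delta_++\kappa^{-3}(\tau\delta)^{1/2}\ls\kappa^8\delta_+ .
\]
Next, $\|z\|_1\ls\kappa^{-1}(\tau/\delta_+)^{1/2}\tau_+^{-1}\le\kappa^{49}/\tau_+$ and $\|\bar v\|_1\ls1/\tau\le\kappa^{100}/\tau_+$. A second derivative of $z$ or $\bar v$ costs at most $\tau^{-2}$. Hence
\[
\|v_+\|_1+\tau^2\|v_+\|_2\ls\kappa^{49}/\tau_+ .
\]
For the energy, \eqref{rho} and $\rho=\rho^\circ$ give
\[
e_+-\cE_{v_+}-\delta_+=(\tilde M-L)+\rho-\big(\|v_+\|_{L^2}^2-\|\bar v\|_{L^2}^2\big)=O(\kappa^8\delta_+),
\]
where we expanded the square and used \eqref{zest} and \eqref{L}--\eqref{Eest}.

Together with \eqref{Y} and \eqref{rel2}, these bounds imply \eqref{A3} and \eqref{A4} for the new tuple. The first bound in \eqref{incr} follows from \eqref{close}, \eqref{best} and \eqref{west}, and the second is in \eqref{Y}.

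In the situation of (a), induction on $i$ gives $Y(t_i)=2\delta+M(t_i)\in[\delta,3\delta]$, so the feedback is inactive. For (b), the two versions agree on $[0,t_1]$, and therefore have the same $\rho$ on $[0,t_2]$. At $t_*=t_2$ they differ by $2w_1=2w$, and $\|w\|_{L^2}^2\ge\delta/5$. The assertion on initial values follows from $v_+(0)=v_\ell(0)+w_0(0)$ and the formulas for $e_+(0)$ and $\rho(0)$.

\subsection{Estimates on the stopping time}
Lemma~\ref{l:b} controls (S1). Since $\|v_+-P_{1/\ell}\bar v\|_{L^2}+\|v_+-v\|_{L^2}\ls\delta^{1/2}$, the quadratic variations of $M$ and $\tilde M$ over $[t_i,t_{i+1}]$ are $\ls\tau_i\delta_i$. By \eqref{expo}, the construction is stopped by (S2) in this interval with conditional probability at most $4\exp(-c\kappa_i^{-2})$.

For (S3) we use the concentration of $w$. By \eqref{mikest}, \eqref{close} and \eqref{zest},
\[
|v_+-v|\ls\delta^{1/2}\Big(\kappa^2+\kappa^{-3/2}\sum_{j=0,1}\mathbf 1_{\{|x-x_j|\le2\kappa\}}\Big).
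\]
So \eqref{Gnorm} and \eqref{max} give $|v_+-v|_G\ls\kappa^{3/2}\delta^{1/2}$, and therefore
\begin{equation}\label{QV}
\mathrm d\langle M\rangle\le\kappa^2\delta\dd t .
\end{equation}
Suppose that $Y(t)=0$ at $t=\ft_+\in(t_j,t_{j+1}]$. Let $i\le j$ be the last index with $Y(t_i)\ge\delta_i$; it exists because $Y(0)=2\delta_0$. On $[t_i,t_{i+1}]\cap[0,t]$ we have $Y\ge\min(Y(t_i),3\delta_i)-\delta_i/10\ge\frac9{10}\delta_i$. Hence $m:=i+1\le j$ and $Y(t_m)\ge\delta_m/2$.

By the choice of $i$, $e_+'-e'\ge\kappa$ on $(t_m,t)$. Since $\kappa$ and $\delta$ are nonincreasing, \eqref{QV} gives
\[
M(t_m)-M(t)\ge\frac{\delta_m}2+\int_{t_m}^t\kappa\dd r\ge\frac{\delta_m}2+\frac{\langle M\rangle_t-\langle M\rangle_{t_m}}{\kappa_m\delta_m}.
\]
For each fixed $m$, by \eqref{expo}, the conditional probability given $\cF_{t_m}$ that this holds for some $t$ is at most $\exp(-1/\kappa_m)$.

Thus $\{\ft_+<\ft\}$ is covered by events indexed by those $i$ with $t_i\le\ft$, the $i$-th having conditional probability at most $\tau_i^2$. Consequently
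\[
\Pb(\ft_+<\ft)\le\E\sum_{t_i\le T}\tau_i^2\le\tau(0)(T+1).
\]
Proposition~\ref{p:it} is proved. \qed

\section{Continuation beyond the stopping time: proof of Proposition~\ref{p:ext}}\label{s:ext}

We first show how to start from any H\"older field and solve the equation for a long time, with a very small stress and almost constant $\cE_v$. The resulting solution has a very short time scale $\tau_*$. We then connect the given time scale to $\tau_*$ by an exact solution.

\subsection{Removing a positive definite stress}
\begin{lemma}\label{l:first}
Let $T'\le T$, and let $V,R$ have norm at most $K$ in $C^{1/10}([0,T']\times\T^3)$, with $\dv V=0$ and $R\ge K^{-1}\Id$ symmetric. For every sufficiently large integer $m$ there are $w\in C([0,T'],C^\infty\cap L^2_\sigma)$ with $w(0)=0$ and a symmetric field $S$ such that
\begin{gather*}
\partial_tw+\Le\dv\big((V+w)^{\otimes2}-V^{\otimes2}-R+S\big)=0,\qquad\|w\|_0+m^{-100}\|\nabla w\|_0+m\|w\|_{H^{-1}}\ls1,\\
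\|S\|_0+\Big|\|V+w\|_{L^2}^2-\|V\|_{L^2}^2-\bar h(t)\int\Tr R\dd x\Big|\ls m^{-1/10}.
\end{gather*}
Here $0\le\bar h\le1$, and $\bar h(t)=1$ for $t\ge1/m$. The constants and the threshold for $m$ depend only on $K$ and $T$. On each $[0,t]$, the pair $(w,S)$ is a measurable function of $(V,R)|_{[0,t]}$.
\end{lemma}

\begin{proof}
Put $\mu=m^{40}$, $V_m=P_mV$ and $R_m=P_mR$. Then $\|V-V_m\|_0+\|R-R_m\|_0\ls m^{-1/10}$, and $R_m\ge(2K)^{-1}\Id$ for large $m$. Choose $f\in C_c^\infty((0,2))$ with $\sum_{i\in\mathbb Z}f(\cdot-i)^2=1$, and let $f_\#$ be its $5$-periodization. With $x^1$ the first coordinate, set
\[
\eta_i(t,x)=\sqrt5\,f(\mu t-i)\,f_\#(5mx^1-2i)\quad(i\ge0),\qquad h=\sum_{i\ge0}\eta_i^2 .
\]
The $\eta_i$ have disjoint supports: consecutive ones are separated in space, and the others in time. The function $h$ is $1/m$-periodic in $x^1$. Its spatial mean is $\bar h=\sum_{i\ge0}f(\mu t-i)^2$, which equals $1$ for $t\ge1/\mu$. For such times $h$ is also $5/\mu$-periodic in $t$. Its mean over a period is $1$ at every $x$, because $2i$ runs through all residues modulo $5$.

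Define
\[
\tilde R=\sum_i\eta_i^2R_m(i/\mu),\qquad y(t)=\Le\dv\int_0^t(R_m-\tilde R)\dd r .
\]
The time regularity of $R$ gives $\|\tilde R-hR_m\|_3\ls m^3\mu^{-1/10}=m^{-1}$. Splitting $[0,t]$ into periods of $h$ gives the same bound for $\|\int_0^t(1-h)R_m\dd r\|_3$. Hence $\|y\|_1\ls m^{-1}$. The spatial periodicity of $h$ gives in the same way
\[
\int\Tr\tilde R\dd x=\bar h\int\Tr R\dd x+O(m^{-1/10}).
\]

Apply Lemma~\ref{l:mikado} on $[i/\mu,(i+2)/\mu]\cap[0,T']$ to $v=V_m$, $a=\eta_i$, $A=R_m(i/\mu)$, with
\[
\tau=1/\mu,\qquad\ell=1/m,\qquad\mathsf a=1,\qquad\lambda=m^{100},\qquad\alpha=1/2 .
\]
Summing over $i$, we obtain $\tilde w=\curl\Xi$ and $E$ such that
\[
\partial_t\tilde w+\dv(V_m\otimes\tilde w+\tilde w\otimes V_m+\tilde w^{\otimes2}-\tilde R+E)=0,
\]
with $\|\Xi\|_n\ls m^{100(n-1)}$ and $\|E\|_0+|\|\tilde w\|_{L^2}^2-\int\Tr\tilde R|\ls m^{-10}$. Take $w=\tilde w+y$ and
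\[
S=E+R-R_m+V_m\otimes\tilde w+\tilde w\otimes V_m+\tilde w^{\otimes2}-(V+w)^{\otimes2}+V^{\otimes2}.
\]
The equation and the bounds on $w$ and $S$ follow. For the energy, it remains to note that $\langle V,\tilde w\rangle=\langle V-V_m,\tilde w\rangle+\langle\curl V_m,\Xi\rangle=O(m^{-1/10})$.
\end{proof}

\subsection{Approximate solutions on long intervals}
\begin{lemma}\label{l:long}
Given $T,K_0>0$ and a tolerance $\iota>0$, the following holds for all sufficiently small $\tau_*$. Let $\fs$ be a bounded stopping time. Let $v_1\in C^\infty\cap L^2_\sigma$ and $N$ be $\cF_\fs$-measurable, with $\E\|v_1\|_{1/4}\le K_0$ and $K_0^{-1}\le N\tau_*\le K_0$. Then there are a stopping time $\fs'\in[\fs,\fs+T]$ with $\Pb(\fs'<\fs+T)\le\iota$ and a progressively measurable pair $(v,S)$, with $v\in C([\fs,\fs'],C^\infty\cap L^2_\sigma)$, such that
\begin{gather*}
\mathrm dv+\Le\dv(v^{\otimes2}+S)\dd t=P_N\dd B,\qquad v(\fs)=v_1,\\
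\|\nabla(v-v_1)\|_0\le\tau_*^{-4/5},\qquad\|S\|_0\le\tau_*^{1/3000},\qquad|\cE_v(t)-\cE_v(\fs)|\le\iota .
\end{gather*}
\end{lemma}

\begin{proof}
After shifting time and the filtration we may take $\fs=0$.

\emph{Step 1: a subsolution with positive stress.} Let $\phi\ge0$ be the Fej\'er kernel on $\T^3$ with frequencies $|\xi|_\infty\le J$. Let $\Pi$ be the orthogonal projection onto the fields in $L^2_\sigma$ with these frequencies. The Galerkin system
\[
\mathrm dU+\Pi\dv(U^{\otimes2})\dd t=\Pi\dd B,\qquad U(0)=\Pi v_1
\]
satisfies
\begin{equation}\label{gal}
\|U(t)\|_{L^2}^2=\|\Pi v_1\|_{L^2}^2+2\int_0^t\langle U,\mathrm dB\rangle+t\sum_k\|\Pi g_k\|_{L^2}^2 .
\end{equation}
So $U$ is global, and $\sup_{t\le T}\|U\|_{L^2}$ is bounded in probability uniformly in $J$ and $v_1$. For $\nu>0$ let $Z$ solve $\mathrm dZ+\nu\Lambda Z\dd t=\mathrm dB$, $Z(0)=0$. With $\bar U=\phi*U$, define
\begin{align*}
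V&=\bar U+(v_1-\phi*v_1)+(P_NZ-\phi*B),\\
F&=\nu\cR\Lambda P_NZ+\bar U^{\otimes2}-V^{\otimes2},\\
R&=\phi*(U^{\otimes2})-\bar U^{\otimes2}+F+(|F|+\nu)\Id .
\end{align*}
Jensen's inequality gives $R\ge\nu\Id$. Also $V(0)=v_1$ and
\begin{equation}\label{VR}
\mathrm dV+\Le\dv(V^{\otimes2}+R)\dd t=P_N\dd B,\qquad\|V\|_{L^2}^2+\int\Tr R\dd x=\|U\|_{L^2}^2+3\|F\|_{L^1}+3\nu .
\end{equation}
For $N\ge2J$ we have $P_NZ-\phi*B=P_N(Z-\phi*B)$. Moreover
\[
|\bar U-U|_G^2\le\|U\|_{L^2}^2\sum_k\|g_k-\phi*g_k\|_{L^2}^2 .
\]
Using Lemma~\ref{l:gauss} and \eqref{gal}, we conclude that
\begin{equation}\label{negl}
\sup_{t\le T}\Big(\|V-\bar U\|_{L^2}+\|F\|_{L^1}+|V-U|_G+\big|\cE_U-\|v_1\|_{L^2}^2\big|\Big)\longrightarrow0
\end{equation}
in probability as $J\to\infty$ and $\nu\to0$, uniformly in $v_1$ and $N\ge2J$.

\emph{Step 2: removing the stress.} Let $\fs_K$ be the minimum of $T$ and the infimum of the times $t$ such that
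\[
\|v_1\|_{1/4}+\|(U,\Pi B,Z)\|_{C^{1/10}([0,t],C^{1/4})}>K .
\]
For fixed $J,\nu$, Lemma~\ref{l:gauss} and the Galerkin equation show that $\Pb(\fs_K<T)\to0$ as $K\to\infty$, uniformly in $v_1$. If $\fs_K=0$ there is nothing to construct. Otherwise $(V,R)$ satisfies the hypotheses of Lemma~\ref{l:first} on $[0,\fs_K]$, with a constant depending on $J,\nu,K$ but not on $N$.

Apply that lemma with $m=\lceil\tau_*^{-1/200}\rceil$ and put $v=V+w$. The equation holds by \eqref{VR}. With constants depending on $J,\nu,K,K_0,T$,
\[
\|\nabla(v-v_1)\|_0\ls N^{3/4}+m^{100}\ls\tau_*^{-3/4},\qquad\|S\|_0\ls\tau_*^{1/2000}.
\]

\emph{Step 3: the energy.} By \eqref{VR}, $\int\Tr R(0)\le3\|F(0)\|_{L^1}+3\nu$. Up to $O(m^{-1/10})$, the same bound holds at the times $t\le1/m$, which are the only ones where $\bar h\ne1$. Hence
\[
\big|\|v\|_{L^2}^2-\|U\|_{L^2}^2\big|\le6\sup_t\|F\|_{L^1}+6\nu+O(m^{-1/10}).
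\]
Next, $|v-U|_G\le|V-U|_G+|w|_G$. Since $\|w\|_0\ls1$, $\|w\|_{H^{-1}}\ls1/m$ and $\sum\|g_k\|_{L^2}^2<\infty$, the quantity $|w|_G$ has a deterministic bound which tends to $0$ as $m\to\infty$.

Now choose first $J$ and $\nu$, then $K$, and finally $\tau_*$. By \eqref{negl} and the maximal inequality for $\int\langle v-U,\mathrm dB\rangle$, we can arrange that with probability at least $1-\iota$ both $\fs_K=T$ and $\sup_{t\le T}|\cE_v-\cE_v(0)|<\iota$. Let $\fs'$ be the minimum of $\fs_K$ and the first time at which $|\cE_v-\cE_v(0)|=\iota$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:ext}}
\emph{Step 1: decreasing the time scale.} Let $\tau_\circ=\tau(\ft)$, and let $\tau_*$ be smaller than the deterministic lower bound of $\tau$. For $t\ge\ft$ put
\[
\tau(t)=\max\{\tau_\circ-(t-\ft)/10,\ \tau_*\},\qquad\delta(t)=\delta(\ft).
\]
This preserves \eqref{A1}. Put $e'=-1$ and $S=0$, and continue $v$ as the smooth solution of \eqref{A2}. The forcing has finitely many modes, so this solution exists and is adapted as long as $\|\nabla v\|_0$ stays bounded; one subtracts the forcing and argues pathwise as in \cite[Chapter 3]{MB02}. Let $\fs$ be the first time after $\ft$ at which
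\begin{equation}\label{three}
\tau=\tau_*,\qquad\text{or}\qquad\|\nabla v\|_0=\kappa^7/\tau,\qquad\text{or}\qquad|e-\cE_v-\delta|=\delta/5 .
\end{equation}
Then $X$ is a subsolution on $[0,\fs]$, and
\begin{equation}\label{lip}
\int_\ft^\fs\|\nabla v\|_0\dd t\le10\int_0^{\tau_\circ}r^{7\gamma-1}\dd r\le1 .
\end{equation}
We claim that $\Pb(\tau(\fs)>\tau_*)\le\tau(0)$.

Fix an even $p\ge9/\gamma$. For $r=2^{-j}\tau_\circ$, $j\ge1$, consider the part of $[\ft,\fs]$ on which $\tau\ge r$. The pressure is $(-\Delta)^{-1}\Tr(\nabla v\nabla v)$. By the Calder\'on--Zygmund estimates, $f=\nabla v$ and $f=\nabla^2v$ therefore satisfy equations as in Lemma~\ref{l:ito}, with $\|F\|_{L^p}\ls\|\nabla v\|_0\|f\|_{L^p}$. Since $\ell^2\ge\tau^{3-\eps}$, \eqref{kernel} gives
\[
\sup_x\sum_k|\nabla P_{2/\ell}g_k|^2\ls\tau^{-3+\eps/2},\qquad\sup_x\sum_k|\nabla^2P_{2/\ell}g_k|^2\ls\tau^{-6}.
\]
In view of \eqref{A4} and \eqref{lip}, Lemma~\ref{l:ito} applies with $H\ls r^{10\gamma-1}$ and $H\ls r^{-3}$ respectively. Outside an event of conditional probability $\ls r^{p\gamma}\le r^2$, we thus have
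\[
\|\nabla v\|_{L^p}\le r^{9\gamma-1},\qquad\|\nabla^2v\|_{L^p}\le r^{-3-\gamma}.
\]
Then \eqref{sob} with $h=r^3$ gives $\|\nabla v\|_0\ls r^{8\gamma-1}$, so $\|\nabla v\|_0<\kappa^7/\tau$ whenever $r\le\tau\le2r$. Summing over $j$, the second alternative in \eqref{three} has probability $\ls\tau(0)^2$.

For the third alternative, It\^o's formula gives
\[
\mathrm d(e-\cE_v)=\Big(-1+\Tr(GG^*)-\sum_k\|P_{2/\ell}g_k\|_{L^2}^2\Big)\dd t+2\langle v-P_{2/\ell}v,\mathrm dB\rangle .
\]
Here $\|v-P_{2/\ell}v\|_{L^2}\ls\delta^{1/2}$ and $\fs-\ft\le10\tau_\circ\le10\tau_\circ^\eps\delta$. So the drift contributes $O(\tau_\circ^\eps\delta)$, and the martingale has quadratic variation $O(\tau_\circ^\eps\delta^2)$. By \eqref{A4} and \eqref{expo}, this alternative has probability at most $2\exp(-c\tau(0)^{-\eps})$. The claim follows.

\emph{Step 2: a bound independent of $\tau_*$.} Let $\underline\delta>0$ be a deterministic lower bound for $\delta$. For $h\in\R^3$ put $v^h=v(\cdot+h)$ and $f=v^h-v$. Then $f$ satisfies an equation as in Lemma~\ref{l:ito} on $[\ft,\fs]$, with velocity $v$ and
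\[
F=f\cdot\nabla v^h-\nabla\Delta^{-1}\dv(f\cdot\nabla v+f\cdot\nabla v^h).
\]
Again $\|F\|_{L^p}\ls_p\|\nabla v\|_0\|f\|_{L^p}$. By \eqref{kernel}, the intensity of the noise in this equation is
\[
\ls\min(1,|h|^2\ell^{-2})\,\ell^{-1/12}\le|h|^{2/3}\ell^{-3/4},
\]
and $\int_\ft^\fs\ell^{-3/4}\dd t\ls\underline\delta^{-3/8}$. Therefore $\E\|f(\fs)\|_{L^p}^p\le C_p|h|^{p/3}$ for $|h|\le1$ and all even $p\geq4$, with $C_p$ independent of $\tau_*$. The embedding $W^{3/10,p}\subset C^{1/4}$ for large $p$ shows that $\E\|v(\fs)\|_{1/4}$ is bounded independently of $\tau_*$.

\emph{Step 3: conclusion.} Apply Lemma~\ref{l:long} with $v_1=v(\fs)$, $N=2\delta(\ft)^{-1/2}/\tau_*$ and tolerance $\min(\tau(0),\underline\delta/10)$. By Step 2, $K_0$ can be chosen independently of $\tau_*$. On the event $\{\tau(\fs)=\tau_*\}$, continue $(v,S)$ by the resulting pair, and set
\[
e'=-d,\qquad d=\min\{1,\underline\delta/(10T)\},\qquad\ft'=\fs'\wedge T .
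\]
On the complementary event set $\ft'=\fs\wedge T$. On $[\fs,\fs']$, for small $\tau_*$,
\[
\|\nabla v\|_0\le\frac{\kappa^7}{\tau_*}+\tau_*^{-4/5}\le\frac{\kappa^6}{\tau_*},\qquad\|S\|_0\le\tau_*^{1/3000}\le\kappa^6\underline\delta,\qquad|e-\cE_v-\delta|\le\frac\delta5+\frac\delta{10}+\frac\delta{10}.
\]
So \eqref{A3} holds, and $\Pb(\ft'<T)\le2\tau(0)$. \qed

\section{Energy conservation and sharpness of the condition on the noise}\label{s:rigid}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
It\^o's formula for $P_Nu$ gives
\[
\|P_Nu(t)\|_{L^2}^2-2\int_0^t\langle P_N^2u,\mathrm dB\rangle-t\sum_k\|P_Ng_k\|_{L^2}^2=\|P_Nu(0)\|_{L^2}^2+2\int_0^t\mathsf F_N\dd r,
\]
where $\mathsf F_N=\int(P_N(u^{\otimes2})-(P_Nu)^{\otimes2}):\nabla P_Nu\dd x$. The left side converges to $\cE_u$ locally uniformly in probability, hence almost surely along a subsequence. By \eqref{cet}, $|\mathsf F_N|\ls N^{1-3\vartheta}\|u\|_\vartheta^3$ for $\vartheta\le1$. So its integral tends to zero on every interval as in the statement.
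\end{proof}

Let $\Delta_N=P_{2N}-P_{N/4}$, whose symbol equals $1$ for $N/2\le|\xi|\le2N$.

\begin{proposition}\label{p:nec}
Let $0<\vartheta<1$. Suppose that \eqref{euler} has a solution in $C([0,\fs],C^\vartheta)$, where $\Pb(\fs>0)>0$. Then there is $C$ such that, for all $x_0\in\T^3$, $0<r\le1/8$ and $N\ge4$,
\begin{equation}\label{nec}
r^{-3}\int_{|x-x_0|\le r}\E|\Delta_NB(1,x)|^2\dd x\le C\big(N^{1-3\vartheta}+r^{-1}N^{-2\vartheta}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\fs_K=\fs\wedge1\wedge\inf\{t:\|u(t)\|_\vartheta\ge K\}$, with $K$ so large that $\E\fs_K>0$. Put $U=\Delta_Nu$. For a constant vector $c$,
\[
\Delta_N\Le\dv(u^{\otimes2})=c\cdot\nabla U+\Delta_N\Le\dv\big((u-c)^{\otimes2}\big).
\]
Evaluate this at $x$ with $c=u(x)$. The kernel $\mathsf K$ of $\Delta_N\Le\dv$ satisfies $\int|\mathsf K(h)||h|^{2\vartheta}\dd h\ls N^{1-2\vartheta}$. Hence, on $\{\fs_K>0\}$ and up to time $\fs_K$,
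\[
\mathrm dU+(u\cdot\nabla U+F)\dd t=\Delta_N\dd B,\qquad\|U\|_0\ls N^{-\vartheta},\qquad\|F\|_0\ls N^{1-2\vartheta}.
\]
Let $0\le\chi\le1$ equal $1$ for $|x-x_0|\le r$ and vanish for $|x-x_0|\ge2r$, with $|\nabla\chi|\ls1/r$. It\^o's formula gives
\[
\E\fs_K\int\chi\sum_k|\Delta_Ng_k|^2\dd x=\E\Big[\int\chi|U|^2\dd x\Big]_0^{\fs_K}+\E\int_0^{\fs_K}\!\!\int\big(2\chi U\cdot F-|U|^2u\cdot\nabla\chi\big)\dd x\dd t .
\]
The right side is $\ls r^3(N^{1-3\vartheta}+r^{-1}N^{-2\vartheta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\Phi$ be a real Schwartz function on $\R^3$ whose Fourier transform is supported in $\{|\xi|\le1/2\}$ and equals $1$ on $\{|\xi|\le1/4\}$. For $j\ge2$ put $N=2^j$ and $r=N^{\vartheta_p-1}\ge1/N$. Let $\Phi_r$ be the periodization of $\Phi(\cdot/r)$, and set
\[
f_j=r^{-3/p}N^{-1}\curl\big(\Phi_r(x)\sin(2\pi Nx^1)\,(0,0,1)\big).
\]
Then $f_j\in L^2_\sigma$. Its frequencies satisfy $|\xi^1|\ge N/2$ and $|\xi|\le3N/2$, so $\Delta_Nf_j=f_j$, and Plancherel's identity gives $\|f_j\|_{L^2}^2\gtrsim r^{3-6/p}$. Also $|f_j(x)|\ls r^{-3/p}(1+|x|/r)^{-10}$, where $|x|$ is the distance to $0$ in $\T^3$. Hence $\|f_j\|_{L^p}\ls1$, and $\int_{|x|\le C_0r}|f_j|^2\gtrsim r^{3-6/p}$ for a fixed large $C_0$.

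The noise $B=\sum_jj^{-1}f_j\beta_j$ has $\|\varsigma\|_{L^p}^2\le\sum j^{-2}\|f_j\|_{L^p}^2<\infty$, so it is of trace class. Suppose that a solution exists for some $\vartheta\in(\vartheta_p,1)$. Since $6(1-\vartheta_p)/p=1-3\vartheta_p$, inequality \eqref{nec} with radius $C_0r$ gives
\[
j^{-2}N^{1-3\vartheta_p}\ls N^{1-3\vartheta}+N^{1-\vartheta_p-2\vartheta}.
\]
This is false for large $j$.
\end{proof}

\appendix

\section{Some technical tools of convex integration}

Fourier multipliers which are smooth and homogeneous of order zero are bounded on $C^{n+\alpha}$ for $0<\alpha<1$, and on $L^p$ for $1<p<\infty$. For such an operator $\mathcal T$ and a divergence-free $V$, \cite[Proposition D.1]{BDLSV19} states that
\begin{equation}\label{comm}
\|[V\cdot\nabla,\mathcal T]f\|_{n+\alpha}\ls\|V\|_{1+\alpha}\|f\|_{n+\alpha}+\|V\|_{n+1+\alpha}\|f\|_\alpha .
\end{equation}
If $\int_s^t\|\nabla V\|_0\dd r\ls1$, integration along characteristics gives
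\begin{equation}\label{transp}
\|f(t)\|_\alpha\ls\|f(s)\|_\alpha+\int_s^t\|(\partial_t+V\cdot\nabla)f\|_\alpha\dd r .
\end{equation}
The commutator estimate of \cite{CET94} reads
\begin{equation}\label{cet}
\|P_N(f^{\otimes2})-(P_Nf)^{\otimes2}\|_0\ls N^{-2\vartheta}\|f\|_\vartheta^2,\qquad0<\vartheta\le1 .
\end{equation}
Sobolev's inequality on cubes of side $h\le1$ gives, for $p>3$,
\begin{equation}\label{sob}
\|f\|_0\ls h^{-3/p}\big(\|f\|_{L^p}+h\|\nabla f\|_{L^p}\big).
\end{equation}
For divergence-free $V$, a vector field $b$ and a function $f$, with summation over $j$,
\begin{equation}\label{ident}
\curl(V\cdot\nabla b)=V\cdot\nabla\curl b+\partial_j(\nabla V_j\times b),\qquad\curl b\cdot\nabla f=\dv(b\times\nabla f).
\end{equation}
Finally, let $h$ be a fixed smooth function on $\T^3$ with mean zero, let $\Phi$ be a diffeomorphism of $\T^3$ with $|\nabla\Phi|+|(\nabla\Phi)^{-1}|\ls1$, and let $\lambda,n\ge1$ be integers. The stationary phase lemma \cite[Lemma 2.2]{DS17}, summed over the Fourier modes of $h$, gives
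\begin{equation}\label{phase}
\|\cR(f\,h(\lambda\Phi))\|_\alpha\ls\lambda^{\alpha-1}\|f\|_0+\lambda^{\alpha-n}\big(\|f\|_{n+\alpha}+\|f\|_0\|\nabla\Phi\|_{n+\alpha}\big).
\end{equation}

\section{Mikado flows}

We use the following fact from \cite[Lemma 2.3 and its proof]{DS17}. For every compact set $\mathcal N'$ of positive definite matrices there are finitely many smooth fields $W_j$ on $\T^3$ with disjoint supports, and smooth functions $\Gamma_j$ on a neighbourhood of $\mathcal N'$, such that
\[
\dv W_j=0,\qquad\dv(W_j^{\otimes2})=0,\qquad\int W_j=0,\qquad\sum_j\Gamma_j(A)^2\int W_j^{\otimes2}=A\quad(A\in\mathcal N').
\]
The next lemma is the perturbation step of \cite{DS17,BDLSV19}, in the form needed here.

\begin{lemma}\label{l:mikado}
Let $\mathcal N$ be a compact set of positive definite matrices, $0<\alpha<1$, $0<\ell\le1$ and $\tau,\mathsf a>0$. Let $\lambda$ be a positive integer with $\lambda\ell\ge\lambda^\alpha$. On a time interval of length at most $2\tau$, let $v$ be divergence-free, $a$ scalar and $A$ valued in $\mathcal N$. Suppose that, with $D_t=\partial_t+v\cdot\nabla$ and for all $n\ge0$,
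\[
\tau\|\nabla v\|_n+\|A\|_n+\tau\|D_tA\|_n+\mathsf a^{-1}\big(\|a\|_n+\tau\|D_ta\|_n\big)\le C_n\ell^{-n}.
\]
Then there are $w=\curl\Xi$, linear in $a$ and at each time supported in the support of $a$, and a symmetric field $E$, such that
\begin{gather}
\partial_tw+\dv(v\otimes w+w\otimes v+w^{\otimes2}-a^2A+E)=0,\label{mikeq}\\
\|\Xi\|_n\ls\mathsf a\lambda^{n-1},\qquad|w|\ls|a|+\frac{\mathsf a}{\lambda\ell},\label{mikest}\\
\|E\|_0+\Big|\int(|w|^2-a^2\Tr A)\dd x\Big|\ls\lambda^{\alpha-1}\Big(\frac{\mathsf a}\tau+\frac{\mathsf a^2}\ell\Big).\notag
\end{gather}
The constants depend only on $\mathcal N$, $\alpha$ and the $C_n$. Up to any time, $w$ and $E$ are measurable functions of the data up to that time.
\end{lemma}

\begin{proof}
Let $D_t\Phi=0$, with $\Phi$ the identity at the left endpoint, and put $\mathsf M=\nabla\Phi$. Then $\det\mathsf M=1$ and $D_t\mathsf M=-\mathsf M\nabla v$. Gr\"onwall's inequality gives
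\[
\|\mathsf M^{\pm1}\|_n+\tau\|D_t\mathsf M^{\pm1}\|_n\ls\ell^{-n}.
\]
In particular $\mathsf MA\mathsf M^T$ stays in a compact set $\mathcal N'$ determined by $\mathcal N$ and $C_0$. The functions $c_j=a\Gamma_j(\mathsf MA\mathsf M^T)$ obey the same bounds as $a$. With $U_j=\cB W_j$, set
\[
\Xi=\lambda^{-1}\sum_jc_j\mathsf M^TU_j(\lambda\Phi).
\]
Since $\Phi$ preserves volume, $w=w_o+w_c$, where
\[
w_o=\sum_jc_j\mathsf M^{-1}W_j(\lambda\Phi),\qquad w_c=\lambda^{-1}\sum_j\nabla c_j\times\mathsf M^TU_j(\lambda\Phi).
\]
This proves \eqref{mikest}, and also $\|w^{\otimes2}-w_o^{\otimes2}\|_0\ls\mathsf a^2/(\lambda\ell)$. With $Q_j=W_j^{\otimes2}-\int W_j^{\otimes2}$,
\begin{equation}\label{osc}
w_o^{\otimes2}-a^2A=\sum_jc_j^2\,\mathsf M^{-1}Q_j(\lambda\Phi)\mathsf M^{-T}.
\end{equation}
In the divergence of \eqref{osc}, the term in which the derivative falls on $Q_j(\lambda\Phi)$ vanishes, because $\dv Q_j=0$. Also $D_t$ annihilates functions of $\Phi$. Hence the mean-zero field
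\[
F=D_tw+w\cdot\nabla v+\dv(w_o^{\otimes2}-a^2A)
\]
is a finite sum of terms $f\,h(\lambda\Phi)$, where $h$ is fixed with mean zero and $\|f\|_n\ls(\mathsf a/\tau+\mathsf a^2/\ell)\ell^{-n}$.

Take $E=-\cR F-(w^{\otimes2}-w_o^{\otimes2})$. Its bound follows from \eqref{phase}, since $\lambda^{\alpha-n}\ell^{-n-\alpha}\le\lambda^{2\alpha-n\alpha}\le\lambda^{-1}$ for $n$ large. Finally, changing variables by $\Phi$ and integrating by parts once shows that the integral of \eqref{osc} is $O(\mathsf a^2/(\lambda\ell))$.
\end{proof}

\section{Estimates for stochastic transport equations and for the noise}

\begin{lemma}\label{l:ito}
Let $p\ge4$ be even and let $\fs\le\fs'$ be bounded stopping times. Let $f$ be an adapted, spatially smooth solution on $[\fs,\fs']$ of
\[
\mathrm df+(V\cdot\nabla f+F)\dd t=\sum_kh_k\dd\beta_k,\qquad\dv V=0 .
\]
Suppose that $\|F\|_{L^p}\le A(t)\|f\|_{L^p}$, where $A$ is adapted and $\int_\fs^{\fs'}A\dd t\le A_0$ for a constant $A_0$. Suppose also that, for an $\cF_\fs$-measurable $H$,
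\[
\|f(\fs)\|_{L^p}^2+\int_\fs^{\fs'}\sup_x\sum_k|h_k|^2\dd t\le H^2 .
\]
Then $\E[\sup_{[\fs,\fs']}\|f\|_{L^p}^p\,|\,\cF_\fs]\le C(p,A_0)H^p$.
\end{lemma}

\begin{proof}
Put $X=\|f\|_{L^p}^p$ and $\mathsf h^2=\sup_x\sum_k|h_k|^2$. The transport term integrates to zero. So It\^o's formula and H\"older's inequality give
\[
\mathrm dX\le\big(pAX+C\mathsf h^2X^{1-2/p}\big)\dd t+\mathrm dM,\qquad\mathrm d\langle M\rangle\le C\mathsf h^2X^{2-2/p}\dd t,
\]
with $M$ a local martingale. Multiply by $\exp(-p\int A)$, localize, and apply the Burkholder--Davis--Gundy inequality. With $X^*=\sup X$ and all expectations conditional on $\cF_\fs$,
\[
\E X^*\ls H^p+H^2\E(X^*)^{1-2/p}+H\,\E(X^*)^{1-1/p}.
\]
Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l:gauss}
Assume \eqref{H}. For $T,\nu>0$ let $Z(t)=\int_0^te^{-\nu(t-r)\Lambda}\dd B(r)$. Almost surely,
\[
\sup_{N\text{ dyadic}}N^{-1/15}\|P_NB\|_{C^{2/5}([0,T],C^0)}<\infty,\qquad Z\in C^{1/10}([0,T],C^{1/4}).
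\]
Moreover $\E\sup_{t\le T}\|Z-B\|_{L^2}^2\to0$ as $\nu\to0$.
\end{lemma}

\begin{proof}
By \eqref{H}, $\E|P_N(B(t)-B(s))(x)|^2\ls N^\iota|t-s|$ for every $\iota>0$. Let $Z_N=(P_N-P_{N/2})Z$. The kernel of $e^{-t\Lambda}(P_N-P_{N/2})$ has $L^1$ norm $\ls e^{-ctN}$, so \eqref{kernel} gives
\[
\E|Z_N(t,x)|^2+N^{-2}\E|\Lambda Z_N(t,x)|^2\ls_\nu N^{\iota-1}.
\]
Combining this with the equation for $Z$,
\[
\E|Z_N(t,x)-Z_N(s,x)|^2\ls_\nu N^\iota\min(|t-s|,N^{-1})\le N^{\iota-2/3}|t-s|^{1/3}.
\]
Now use the equivalence of Gaussian moments, Bernstein's inequality $\|f\|_0\ls N^{3/p}\|f\|_{L^p}$ with $p$ large, and Kolmogorov's criterion. We get
\[
\E\|P_NB\|_{C^{2/5}([0,T],C^0)}\ls N^{1/30},\qquad\E\|Z_N\|_{C^{1/10}([0,T],C^0)}\ls_\nu N^{-3/10}.
\]
Summation over dyadic $N$ proves the first two claims.

For the last claim, integration by parts shows that the Fourier coefficients satisfy
\[
\sup_{t\le T}|\hat Z(t,\xi)-\hat B(t,\xi)|\le\big(1-e^{-2\pi\nu T|\xi|}\big)\sup_{t\le T}|\hat B(t,\xi)| .
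\]
By Doob's inequality, $\sum_\xi\E\sup_{t\le T}|\hat B(t,\xi)|^2\le4T\Tr(GG^*)$, so dominated convergence applies.
\end{proof}

\end{document}
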